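# Reduction, conservation laws and global solutions of the modified vector derivative nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modified vector derivative nonlinear Schrödinger equation describes oblique Alfvén waves in strongly magnetized plasmas. It has infinitely many conserved densities, and has been regarded as irreducible to the derivative nonlinear Schrödinger equation. We give an explicit bijection between the smooth solutions of the two equations. We then determine all local conservation laws of the modified equation: besides the known ones there is exactly one more. The Lax pair supplied by the bijection shows that data of any size, periodic or on any constant background, give global solutions with Sobolev norms bounded uniformly in time and in the period. Finally, the kinks of the equation are proved to be orbitally and asymptotically stable.

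## 1. Introduction

The derivative nonlinear Schrödinger equation (DNLS) governs Alfvén waves travelling along a magnetic field (Rogister 1971), and was solved by inverse scattering by Kaup and Newell (1978). For oblique waves in strongly magnetized plasmas, Deconinck, Meuris and Verheest (1993a, 1993b) obtained an anisotropic version, the modified vector derivative nonlinear Schrödinger equation (MVDNLS). Willox, Hereman and Verheest (1995) proved that it is bi-Hamiltonian and has an infinite sequence of conserved densities. They also stated that it cannot be transformed into the DNLS.

Such a sequence need not contain all conservation laws, nor does it by itself exclude blow-up. For the DNLS, the polynomial invariants fail to control the solution once the mass reaches $4\pi$. Global existence for large Sobolev data was proved on the line by Bahouri and Perelman (2022), extended to $L^2$ by Harrop-Griffiths, Killip, Ntekoume and Vişan (2022), and proved on the circle by Bahouri and Perelman (2026). Oblique propagation requires nonzero boundary values, for which Molinet and Tanaka (2025) give a local theory of the DNLS. We know of no large-data result for the MVDNLS.

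Here we show that the MVDNLS is equivalent to the DNLS, through a shift of the field followed by a rotation over a nonlocal angle. We also find all its local conservation laws, prove global existence with uniform bounds, and establish the stability of its kinks.

Modifying an equation through the Riccati form of its spectral problem is an old idea (Miura, Gardner and Kruskal 1968, Chen 1974), made systematic by Tsuchida (2011). Phase transformations between DNLS-type equations are also classical (Kundu 1984). The complexified MVDNLS belongs to the class of systems classified by Mikhailov, Shabat and Yamilov (1987), many of which are linked by differential substitutions (Adler, Shabat and Yamilov 2000). The features of our reduction that matter below are that it respects reality and has a global inverse free of singularities.

In §2 we fix the notation. The reduction and a Lax pair are derived in §3, and the conservation laws are classified in §4. Global solutions are treated in §5, with the main estimate proved in the Appendix, and kinks in §6. In §7 we comment on the DNLS limit, and §8 contains our conclusions.

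## 2. MVDNLS

Let $u$ and $v$ be the components of the perpendicular magnetic field, and put $q=u+iv$. The MVDNLS reads

$$q_t+F_x=0,\qquad F=F_1+iF_2=|q|^2q+iq_x+\beta u, \tag{1}$$

and for $\beta=0$ it is the DNLS

$$\Psi_t+(|\Psi|^2\Psi)_x+i\Psi_{xx}=0. \tag{2}$$

The substitution $q(x,t)\to iq(x-\beta t,t)$ changes the sign of $\beta$. We may therefore write

$$\beta=2\kappa^2,\qquad \kappa>0,\qquad p=q-i\kappa .$$

We use the real scalar product $f\cdot g=\operatorname{Re}(\bar fg)$. Equation (1) has the form

$$q_t+iq_{xx}+Sq_x=0,\qquad Sf=2|q|^2f+q^2\bar f+\beta\operatorname{Re}f, \tag{3}$$

where $S$ is symmetric. The operator $i\partial_x^2$ is skew-symmetric with constant coefficients, so it drops out of all energy estimates. The standard local theory of symmetric hyperbolic systems therefore applies (Kato 1975; for the DNLS see Tsutsumi and Fukuda 1980).

Specifically, for integer $k\ge2$ and constant $q_\infty$, (1) is locally well posed in $q_\infty+H^k$, on the line or on a circle. The solution persists as long as the $H^2$ norm of $q-q_\infty$ is bounded. The $L^2$ estimate for differences also shows that two solutions with the same data coincide if they are bounded in $W^{1,\infty}$ and their difference is bounded in $H^2$.

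## 3. Reduction to the DNLS and Lax pair

Let $q$ be any smooth function, let $\theta$ be real with $\theta_x=2\kappa v$, and put $Q=pe^{-i\theta}$. Then

$$e^{i\theta}Q_x=p_x-2i\kappa vp,\qquad e^{i\theta}Q_{xx}=p_{xx}-4i\kappa vp_x-2i\kappa v_xp-4\kappa^2v^2p .$$

We also have the elementary relations

$$|q|^2=|p|^2+2\kappa v-\kappa^2,\qquad 2vp_x-i(|q|^2)_x=2\kappa u_x-2iu_xp. \tag{4}$$

The first gives $F=|p|^2p+(2\kappa v-\kappa^2)p+i\kappa|q|^2+ip_x+2\kappa^2u$. Differentiating this and using (4) again, we obtain the identity

$$e^{i\theta}\left[Q_t-\kappa^2Q_x+(|Q|^2Q)_x+iQ_{xx}\right]=q_t+F_x-ip\,(\theta_t+2\kappa F_2). \tag{5}$$

Suppose that $q$ solves (1). The imaginary part of (1) allows us to define $\theta$ by

$$\theta_x=2\kappa v,\qquad \theta_t=-2\kappa F_2,\qquad\theta(0,0)=0. \tag{6}$$

By (5), the function $\Psi$ given by

$$\Psi(x+\kappa^2t,t)=\big(q(x,t)-i\kappa\big)\,e^{-i\theta(x,t)} \tag{7}$$

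solves the DNLS.

Conversely, let $\Psi$ solve (2) and put $Q(x,t)=\Psi(x+\kappa^2t,t)$. With $q=i\kappa+Qe^{i\theta}$, the differential equations in (6) become

$$\begin{aligned}\theta_x&=2\kappa\left[\kappa+\operatorname{Im}(Qe^{i\theta})\right],\\ \theta_t&=-2\kappa(\kappa^2+|Q|^2)\left[\kappa+\operatorname{Im}(Qe^{i\theta})\right]-2\kappa\operatorname{Re}(Q_xe^{i\theta}).\end{aligned} \tag{8}$$

The right-hand sides are periodic in $\theta$, so neither equation can develop a singularity. Starting from any value of $\theta(0,0)$, solve the second along $x=0$, and then the first for each $t$.

The defect $d=\theta_t+2\kappa F_2$ vanishes at $x=0$. By (5), $q_t+F_x=ipd$, and hence

$$d_x=2\kappa\operatorname{Im}(q_t+F_x)=2\kappa u\,d .$$

Thus $d=0$ everywhere and $q$ solves (1). Since (8) determines $\theta$ from $\theta(0,0)$, we have proved the following.

**Theorem 1.** *For any interval $I$ containing $0$, formulas (6) and (7) define a bijection from the smooth solutions of the MVDNLS on $\mathbb R\times I$ onto those of the DNLS.*

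The same $Q$ can be used with other values of $\theta(0,0)$. After a Galilean shift it can also be used with another parameter $\mu$ in place of $\kappa$. The difference $\chi$ between the new and the old angle then satisfies

$$\chi_x=2a+2\operatorname{Im}(be^{i\chi}),\qquad \chi_t=2A+2\operatorname{Im}(Be^{i\chi}), \tag{9}$$

where

$$\begin{aligned}a&=\mu^2-\kappa v,& A&=\mu^2(\kappa^2-2\mu^2-|p|^2)+\kappa F_2,\\ b&=\mu p,& B&=-\mu\left[(2\mu^2+|q|^2)p+ip_x\right].\end{aligned}$$

For $\mu=\kappa$, system (9) says exactly that $\theta+\chi$ solves (8). It therefore has a global solution for every $\chi(0,0)$, and

$$q\ \longmapsto\ i\kappa+(q-i\kappa)e^{i\chi} \tag{10}$$

is a Bäcklund transformation of (1).

Linearizing (9) by $e^{i\chi}=\psi_2/\psi_1$ gives the Lax pair

$$\psi_x=\begin{pmatrix}-ia&-b\\-b^*&ia\end{pmatrix}\psi,\qquad \psi_t=\begin{pmatrix}-iA&-B\\-B^*&iA\end{pmatrix}\psi, \tag{11}$$

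where the star conjugates everything except $\mu$. For real $\mu$ its compatibility conditions are

$$a_t-A_x+2\operatorname{Im}(\bar bB)=0,\qquad b_t-B_x+2i(Ab-aB)=0 .$$

By (4), the left-hand sides equal $-\kappa\operatorname{Im}(q_t+F_x)$ and $\mu(q_t+F_x)$. The matrices are polynomial in $\mu$, so (11) is compatible for all complex $\mu$ whenever $q$ solves (1).

## 4. The complete list of conserved densities

Let $D$ and $D_t$ be the total derivatives along (1), and let $\equiv$ denote equality up to a total $x$-derivative. A conserved density is a smooth real function $\rho$ of $x$, $t$, $u$, $v$ and finitely many $x$-derivatives, such that $D_t\rho\equiv0$. It need not be polynomial.

Its gradient $g=\delta\rho/\delta u+i\,\delta\rho/\delta v$ vanishes exactly when $\rho\equiv0$. The gradient has a symmetric Fréchet derivative $g'$ and solves the adjoint linearized equation (Olver 1986)

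$$T[g]:=D_tg+iD^2g+S\,Dg=0. \tag{12}$$

Willox, Hereman and Verheest (1995) showed that the adjoint of their recursion operator generates gradients of conserved densities $h_n$. In complex form the recursion is

$$g_1=q,\qquad g_{n+1}=iDg_n+\beta\operatorname{Re}g_n+2m_nq,\qquad Dm_n=q\cdot Dg_n. \tag{13}$$

The integration can be done explicitly, in the manner of Gel'fand and Dikii (1975). Take the scalar product of the equation for $g_{j+1}$ with $Dg_{n-j}$, and sum over $0\le j<n$. The terms containing $iDg_j$ cancel in pairs, and we find

$$m_n=\frac12\sum_{j=1}^{n}g_j\cdot g_{n+1-j}-\sum_{j=1}^{n-1}\Big(m_jm_{n-j}+\frac\beta2\operatorname{Re}g_j\operatorname{Re}g_{n-j}\Big).$$

Hence all $g_n$ and $h_n$ are differential polynomials. If $q$ has weight $\frac12$ and $D$ and $\beta$ have weight $1$, then $h_n$ has weight $n$. The highest derivative in $g_n$ occurs as $(iD)^{n-1}q$. By (13), the term of highest degree in $g_n$ is

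$$d_n|q|^{2n-2}q,\qquad d_1=1,\quad d_{n+1}=\frac{2n-1}{n}\,d_n. \tag{14}$$

The first three densities listed by these authors are, with $\omega=u_xv-uv_x$,

$$\begin{gathered}\rho_1=|q|^2,\qquad \rho_2=\tfrac12|q|^4+\omega+\beta u^2,\\ \rho_3=\tfrac14|q|^6+\tfrac12|q_x|^2+v^3u_x-u^3v_x+\tfrac\beta4(u^4-v^4).\end{gathered}$$

Here $\rho_1\equiv2h_1$, $\rho_2\equiv2h_2$ and $\rho_3\equiv h_3-\beta h_2$. The fluxes of $\rho_1$ and $\rho_2$ are

$$\begin{aligned}J_1&=\tfrac32|q|^4+2\omega+\beta u^2,\\ J_2&=|F|^2+vDF_1-uDF_2\equiv4\rho_3+\beta|q|^4+\tfrac32\beta\omega+\beta^2u^2 .\end{aligned}$$

The combination $J_2-\frac\beta2J_1\equiv4\rho_3+\frac\beta2\rho_2$ is itself conserved. This yields a further conserved density,

$$\rho_*=x\Big(\rho_2-\frac\beta2\rho_1\Big)-t\Big(4\rho_3+\frac\beta2\rho_2\Big). \tag{15}$$

Its gradient $g_*$ has degree five and order two, with leading term $-4t(iD)^2q$.

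**Theorem 2.** *Up to a total $x$-derivative, every conserved density of the MVDNLS is a unique finite linear combination, with constant coefficients, of $u$, $v$, $\rho_*$ and $h_1,h_2,\dots$*

Let $\mathcal V$ be the real span of $1,i,g_*,g_1,g_2,\dots$. The leading terms show that these elements are independent. We prove by induction on $n$ that every gradient of order at most $n$ solving (12) lies in $\mathcal V$.

For any $g$ of order at most $n$,

$$T[g]'f=(D_tg')f-g'D(iD+S)f+(iD+S)Dg'f+(S'f)Dg .$$

The first and last terms have order at most $n$ in $f$. Comparing the highest coefficients in the other two gives

$$\frac{\partial T[g]}{\partial\bar q^{(n+2)}}=2i\frac{\partial g}{\partial\bar q^{(n)}},\qquad\text{and, if this vanishes,}\qquad \frac{\partial T[g]}{\partial q^{(n+1)}}=2iD\frac{\partial g}{\partial q^{(n)}}. \tag{16}$$

Let $g$ be a gradient solving (12). By (16) it is independent of $\bar q^{(n)}$, and $\partial g/\partial q^{(n)}=i^n\gamma(t)$. The symmetry of $g'$ makes $\gamma$ real. We call $\gamma$ the leading coefficient of $g$. The gradient $\hat g=g-\gamma(t)g_{n+1}$ has order less than $n$, and

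$$T[\hat g]=-\gamma'(t)\,g_{n+1}. \tag{17}$$

If $n=0$, then $\hat g$ depends only on $x$ and $t$. The terms of degree two, one and zero in $q$ in (17) give $\hat g_x=0$, $\gamma'=0$ and $\hat g_t=0$. Hence $g\in\mathcal V$.

Now let $n\ge1$. If $\gamma$ is constant, the induction hypothesis applies to $\hat g$ and we are done. Suppose that it is not. Applying (16) to $\hat g$ and using (17) gives

$$\frac{\partial\hat g}{\partial q^{(n-1)}}=-\tfrac12i^{n-1}\gamma'(t)\,x+(\text{a function of }t).$$

The explicit derivatives $\partial_x$ and $\partial_t$ map gradients solving (12) to gradients solving (12). Thus $\partial_xg=\partial_x\hat g$ belongs to $\mathcal V$, and has order $n-1$ and leading coefficient $-\gamma'/2$. It follows that $\gamma'$ is a polynomial of degree at most one, and is constant unless $n=3$.

For $n=2$, the gradient $g+\frac14\gamma'g_*$ has a constant leading coefficient, so $g\in\mathcal V$.

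For $n\ne2$ we derive a contradiction. Replacing $g$ by $\partial_tg$ if necessary, we may assume that $\gamma'$ is a nonzero constant. By induction,

$$\partial_xg=-\tfrac12\gamma'g_n+\cdots,\qquad \partial_tg=\gamma'g_{n+1}+\cdots .$$

The dots are combinations of $1$, $i$, earlier $g_j$ and possibly $g_*$. The last can occur in the first formula only if $n\ge4$, and in the second only if $n\ge3$.

Set all derivatives of $q$ equal to zero in (12). What remains is $\partial_tg+i\partial_x^2g+S\partial_xg=0$, a polynomial identity in $q$ and $\bar q$. The dots do not contribute to its terms of degree $2n+1$, which give $d_{n+1}=\frac32d_n$. By (14) this forces $n=2$. The contradiction completes the proof.

## 5. Global existence and uniform bounds

The reduction changes the boundary conditions. If $q\to0$ at infinity then $|\Psi|\to\kappa$, and if $q$ is periodic then $\Psi$ is in general periodic only up to a phase. The following result is therefore not a consequence of the DNLS theorems quoted in §1.

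**Theorem 3.** *Let $k\ge2$ be an integer and $M>0$. Consider (1) on the line, or on a circle of length $L\ge1$. Suppose that $|q_\infty|+\|q(0)-q_\infty\|_{H^k}\le M$ for some $q_\infty\in\mathbb C$. Then the solution exists for all time, and*

$$\sup_{t\in\mathbb R}\|q(t)-q_\infty\|_{H^k}\le C(k,\beta,M). \tag{18}$$

*The constant does not depend on $L$.*

Consider first a smooth periodic solution. Its mean $q_0$ is conserved, and $\sqrt L\,|q_0-q_\infty|\le M$. Put $w=q-q_0$. Then $\|w\|_2$ is conserved too. Let $\hat w(\xi)$ be the coefficients of $w$ in the orthonormal Fourier basis.

In the Appendix we prove that no part of this norm can escape to high frequencies. More precisely, for each $\varepsilon>0$ there is $\Xi=\Xi(\varepsilon,\beta,M)$ such that

$$\sum_{|\xi|>\Xi}|\hat w(\xi,t)|^2\le\varepsilon \tag{19}$$

throughout the lifespan of the solution.

Write $X=\|w(t)\|_{H^k}$. Interpolation gives $\|\partial_x^lw\|_2\le CX^{l/k}$ for $l\le k$. Next split $w$ at the frequency $\Xi$. Bernstein's inequality for the low part, and interpolation with (19) for the high part, give for every $\varepsilon>0$

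$$\|\partial_x^lw\|_\infty\le\varepsilon X^{(l+1/2)/k}+C_\varepsilon,\qquad l\le k-1. \tag{20}$$

All these inequalities are uniform in $L\ge1$.

Now expand $\int h_{2k+1}\,dx$ in powers of $w$ and discard the constant term. The linear terms integrate to zero. We are left with a conserved quantity

$$E=\tfrac12\|\partial_x^kw\|_2^2+\cdots,\qquad |E|\le C .$$

Each omitted term is the integral of a monomial with $d\ge2$ factors and $j\le2k-1$ derivatives, where $j+d/2\le2k+1$. After integration by parts, one factor carries at most $k$ derivatives and the others at most $k-1$.

Estimate the two factors with the most derivatives in $L^2$, and the rest by (20). The total power of $X$ is $(j+d/2-1)/k\le2$. If $d=2$ this power is less than two, and if $d\ge3$ the small factor in (20) is present. The omitted terms are therefore $o(X^2)$ as $X\to\infty$, uniformly in $t$ and $L$. Conservation of $E$ and of $\|w\|_2$ then bounds $X$.

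Hence smooth periodic solutions are global and obey (18). Periodic $H^k$ data follow by approximation.

On the line, approximate $q(0)-q_\infty$ in $H^k$ by smooth functions of compact support, and extend these periodically with periods tending to infinity. The resulting solutions satisfy (18) with a common constant. By (1), their time derivatives are bounded in $L^2$ over a period.

A subsequence thus converges locally uniformly, together with its first $x$-derivative, to a global solution on the line that satisfies (18). By the uniqueness statement of §2 this limit coincides with the local solution, which is therefore global. Theorem 3 follows.

## 6. Kinks and their stability

Let $u_0>0$, and put $p_0=u_0-i\kappa$, $\nu=2\kappa u_0$ and $c=u_0^2+\beta$. For the constant solution $q=u_0$ and $\mu=\kappa$, system (9) becomes

$$\chi_x=f(\chi):=2\kappa\operatorname{Im}\big[p_0(e^{i\chi}-1)\big],\qquad \chi_t=-c\chi_x .$$

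Let $\vartheta(x)$ be an orbit of the first equation joining $0$ to one of the two neighbouring zeros of $f$. The Bäcklund transformation (10) produces the travelling wave $Z(x-ct)$ with $Z=i\kappa+p_0e^{i\vartheta}$. After a translation,

$$Z(x)=\frac{-u_0|p_0|\sinh\nu x\pm iu_0^2}{|p_0|\cosh\nu x\mp\kappa}. \tag{21}$$

These kinks turn the field from $u_0$ to $-u_0$. Under (7) they correspond to *constant* solutions of the DNLS. This makes it possible to follow the strategy of Merle and Vega (2003), who transferred stability through the Miura map.

**Theorem 4.** *Let $Z$ be either kink (21), and let $q(0)=Z+\phi$ with $\phi\in\bigcap_kH^k(\mathbb R)$.*

*(a) There are $\varepsilon_0,C>0$, depending only on $u_0$ and $\beta$, with the following property. If $\|\phi\|_2\le\varepsilon_0$, the solution is global and, for some function $y(t)$,*

$$\sup_t\|q(\cdot+y(t),t)-Z\|_2\le C\|\phi\|_2 .$$

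*(b) For every $M$ there is $\varepsilon(M)>0$ such that, if $\|\phi\|_{H^2}\le M$ and $\|\phi\|_2\le\varepsilon(M)$, then $y$ can be taken smooth. Moreover, as $t\to\pm\infty$, we have $y'(t)\to c$ and $q(\cdot+y(t),t)\to Z$ in $C^1$ on bounded intervals.*

By the symmetry $q\to-q$, the same holds for $-Z$.

*Removing the kink.* We seek $q$ in the form

$$q=i\kappa+(p_0+w)e^{i\chi}, \tag{22}$$

that is, as the image under (10) of a solution $u_0+w$. At $t=0$ put $\chi=\vartheta+\eta$. Then (22) and the first equation of (9) become

$$w=p_0(e^{-i\eta}-1)+\phi e^{-i(\vartheta+\eta)},\qquad \eta_x=2\kappa\operatorname{Im}(\phi-w)=\nu\eta+O(\eta^2)+O(|\phi|).$$

The operator $\partial_x-\nu$ is an isomorphism from $H^1$ to $L^2$. The contraction principle therefore gives a solution with $\|\eta\|_{H^1}\le C\|\phi\|_2$. Differentiating the equations shows that $w(0)$ lies in every $H^k$, and that $\|w(0)\|_{H^2}\le C(M)$ in case (b).

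By Theorem 3, $u_0+w$ extends to a global solution, with $w$ bounded in every $H^k$. Equation (1) conserves $\|w\|_2$, so $\|w(t)\|_2\le C\|\phi\|_2$. Extending $\chi$ by (9), we obtain a global solution (22).

*Orbital stability.* Suppose that $\chi(y,t)=\vartheta(0)$ for some $y$, and put $\eta(x)=\chi(x+y,t)-\vartheta(x)$. Then

$$\eta_x=f(\vartheta+\eta)-f(\vartheta)+O\big(|w(x+y,t)|\big),\qquad\eta(0)=0. \tag{23}$$

The linearized equation has the kernel $\vartheta'(x)/\vartheta'(x')$, with $x'$ between $0$ and $x$. Since $\vartheta'=2\kappa\operatorname{Im}Z$, this kernel is bounded by $Ce^{-\nu|x-x'|}$.

Let $n(R)$ be the sum of the $L^2$ and $L^\infty$ norms of $\eta$ on $[-R,R]$. Young's inequality gives $n\le C(n^2+\|w\|_2)$, and continuity in $R$ gives $n\le C\|w\|_2$. By (23), $\|\eta\|_{H^1}\le C\|\phi\|_2$. With (22), this is the estimate in (a) at time $t$.

It also shows that $\chi(\cdot,t)$ has the same limits at infinity as $\vartheta$. By (9) and Theorem 3, $\chi_t$ is uniformly bounded. During a further time interval of fixed length, $\chi$ therefore still takes the value $\vartheta(0)$, at a bounded distance from $y$.

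Starting from $t=0$, we obtain $y(t)$ for all $t$. On bounded time intervals $q-Z$ is bounded in $H^2$, so (22) is the unique solution in the sense of §2. This proves (a).

*Asymptotic stability.* In case (b), interpolation between $L^2$ and $H^2$ makes $\varepsilon_1=\sup_t\|w\|_{W^{1,\infty}}$ as small as we please. Wherever $\chi=\vartheta(0)$ we have $\chi_x=\vartheta'(0)+O(\varepsilon_1)$, so $y(t)$ is unique and smooth. By (9), $\chi_t+c\chi_x=O(|w|+|w_x|)$, and hence

$$|y'(t)-c|\le C\big(|w|+|w_x|\big)\big|_{x=y(t)}\le C\varepsilon_1. \tag{24}$$

We now use a weighted monotonicity argument, in the spirit of Martel and Merle (2001). Write $w=w_1+iw_2$. Then $(\partial_t+c\partial_x)w=-\mathcal F_x$, where

$$\mathcal F_1=W_{w_1}-w_{2x},\qquad \mathcal F_2=W_{w_2}+w_{1x},\qquad W=\tfrac12\alpha_1w_1^2-\tfrac12\alpha_2w_2^2+O(|w|^3).$$

Here $W$ is a polynomial, $\alpha_1=2u_0^2$ and $\alpha_2=\beta$. For any constant $\tau$ we have $(\partial_t+c\partial_x)e+j_x=0$, with

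$$e=W+\tau w_{1x}w_2-(1-\tau)w_1w_{2x},\qquad j=\tfrac12|\mathcal F|^2+\tau w_2\mathcal F_{1x}-(1-\tau)w_1\mathcal F_{2x}.$$

Put $\alpha=\min(\alpha_1,\alpha_2)$ and $\mathcal N=|w|^2+|w_x|^2$. Then

$$j=\mathcal Q+\big[\tau w_2\mathcal F_1-(1-\tau)w_1\mathcal F_2-\alpha w_1w_2\big]_x+O(\varepsilon_1\mathcal N),$$

where

$$\begin{aligned}\mathcal Q={}&\tfrac12\alpha_1^2w_1^2+\big(\alpha-(1+\tau)\alpha_1\big)w_1w_{2x}+\big(\tfrac12+\tau\big)w_{2x}^2\\&+\tfrac12\alpha_2^2w_2^2+\big(\alpha-(2-\tau)\alpha_2\big)w_2w_{1x}+\big(\tfrac32-\tau\big)w_{1x}^2 .\end{aligned}$$

Choose $\tau=0$ if $\alpha_2\le\alpha_1$, and $\tau=1$ otherwise. Both lines then have negative discriminant, so $\mathcal Q\ge c_0\mathcal N$ with $c_0>0$.

Let $\Theta=\tanh((x-y(t))/R)$, so that $|\Theta_{xx}|\le2\Theta_x/R$. One integration by parts and (24) give

$$\frac{d}{dt}\int\Theta e\,dx=\int\Theta_x\big[j+(c-y')e\big]dx\ge\Big(c_0-\frac CR-C\varepsilon_1\Big)\int\Theta_x\,\mathcal N\,dx .$$

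Take $R$ large and $\varepsilon_1$ small. Since $\int\Theta e\,dx$ is bounded, the function $\int\Theta_x|w|^2dx$ is integrable in time. Its derivative is bounded, so it tends to zero as $t\to\pm\infty$.

The $H^2$ bound now gives $w(\cdot+y(t),t)\to0$ in $C^1$ on bounded intervals. By (23) and Gronwall's inequality the same holds for $\eta$. Together with (22) and (24), this proves (b).

## 7. The DNLS limit

For $\beta=0$ the transformation (7) is the identity, and (11) is the Lax pair of Kaup and Newell. The proof of Theorem 2 is unchanged, and (15) becomes the familiar virial identity associated with the scale invariance of the DNLS. It is notable that this law survives for $\beta\ne0$, where that invariance is broken. The kinks do not survive the limit, since their width $1/\nu$ diverges as $\beta\to0$.

## 8. Conclusions

The MVDNLS and the DNLS are equivalent. Every smooth DNLS solution, including the multisoliton and finite-gap ones, yields a regular solution of the MVDNLS through (8), and all smooth solutions arise in this way. The known conservation laws, together with (15), exhaust the local ones.

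Integrability also controls the solutions. Neither blow-up nor unbounded growth of Sobolev norms can occur, at any amplitude, for periodic data or on a constant background. The kinks (21) are asymptotically stable. We have not treated data rougher than $H^2$, or large perturbations of a kink.

## Appendix

We prove (19). The use of a spectral invariant to control high frequencies follows Killip, Ntekoume and Vişan (2023). Selecting a frequency scale that carries little mass is an idea used by Harrop-Griffiths, Killip and Vişan (2023).

The difficulty is that a Floquet multiplier determines its logarithm only modulo $2\pi i$, which could conceal the loss of a mass $4\pi$. We fix the branch by means of the rotation number at real $\mu$ (compare Johnson and Moser 1982).

Constants $C$ depend only on $\beta$ and $M$. For $K\ge1$ let $G=(\partial_x+4K^2)^{-1}$ on the circle. Young's inequality gives, uniformly in $L\ge1$,

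$$\|Gf\|_r\le CK^{-2}\|f\|_r,\qquad \|Gf\|_\infty\le CK^{-1}\|f\|_2,\qquad \|Gf\|_2\le CK^{-1}\|f\|_1. \tag{A.1}$$

Let $\delta>0$ be sufficiently small in terms of $\beta$ and $M$. We call $K$ *admissible* for $q=q_0+w$ if

$$K\ge1/\delta,\qquad K\|Gw\|_\infty\le\delta .$$

In that case $K\|Gp\|_\infty\le C\delta$ as well.

**The Floquet exponent.** Let $K$ be admissible. In the first equation of (11), put $\mu=K(1+i\sigma)$ and replace $(p,v)$ by $(sp,sv)$, where $\sigma,s\in[0,1]$. The form $[\psi]=|\psi_1|^2-|\psi_2|^2$ satisfies

$$[\psi]_x=4K\sigma\big(K|\psi|^2+s\operatorname{Im}(p\bar\psi_1\psi_2)\big). \tag{A.2}$$

On $[0,L]$ we have

$$\|\psi\|_\infty^2\le\|\psi\|_2^2+2\|\psi\|_2\|\psi_x\|_2,\qquad \|\psi_x\|_2\le CK^2\|\psi\|_2+CK\|\psi\|_\infty .$$

Hence $\|\psi\|_\infty\le CK\|\psi\|_2$ and $\|\psi_x\|_2\le CK^2\|\psi\|_2$. Writing $p=(Gp)_x+4K^2Gp$ and integrating by parts, we find

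$$\Big|\int_0^Lp\bar\psi_1\psi_2\,dx\Big|\le C\|Gp\|_\infty\big(\|\psi\|_\infty^2+\|\psi\|_2\|\psi_x\|_2+K^2\|\psi\|_2^2\big)\le C\delta K\|\psi\|_2^2 .$$

For $\sigma>0$ and $\psi\neq0$, it follows from (A.2) that $[\psi]$ increases strictly over a period. A Floquet solution with multiplier $\lambda$ thus satisfies $(|\lambda|^2-1)[\psi(0)]>0$.

The monodromy matrix has determinant one. So exactly one multiplier has $|\lambda|>1$, and it is the one whose eigenvector has the form $(1,z)$ with $|z|<1$. Let $\ell(\sigma,s)$ be its continuous logarithm on $(0,1]\times[0,1]$, normalized by $\ell(\sigma,0)=-i\mu^2L$. We put $\ell_K(q)=\ell(1,1)$.

**Conservation of the exponent.** We claim that

$$\ell_K(q(t))=\ell_K(q(0))\quad\text{if $K$ is admissible for both $q(0)$ and $q(t)$.} \tag{A.3}$$

Admissibility at intermediate times is not required.

By (11), the two monodromy matrices with $s=1$ are conjugate. The two functions $\ell(\sigma,1)$ therefore differ by $2\pi in$, where the integer $n$ is independent of $\sigma$. We must show that $n=0$.

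At either time, let $\Phi(x)$ be the fundamental matrix, with $\Phi(0)$ the identity, and let $N$ be a positive integer. For $|z|\le1$ consider

$$\varphi(x,\sigma,s,z)=\Phi_{11}(x)+\Phi_{12}(x)z .$$

This does not vanish when $\sigma=0$, because $[\psi]$ is then constant. It does not vanish when $x=NL$ and $\sigma>0$, because $[\psi]$ has then increased. On the union of these two sets we obtain a continuous $\log\varphi$ by continuation in $s$ from the value $-i\mu^2x$. It has three properties.

- For $\sigma>0$, with $(1,z)$ the eigenvector above, $\log\varphi(NL)=N\ell(\sigma,s)$.
- For $\sigma=0$ we have $\log\varphi(0)=0$. Thus $\operatorname{Im}\log\varphi(NL)$ is the increment of $\arg\psi_1$ over $[0,NL]$, for the solution starting at $(1,z)$.
- For $\sigma=0$ this increment varies by less than $\pi$ with $z$, since $|\Phi_{12}|<|\Phi_{11}|$.

Now take $\sigma>0$ small, depending on $N$. By uniform continuity, $N\operatorname{Im}\ell(\sigma,1)$ lies within $2\pi$ of the increment of $\arg\psi_1$ over $[0,NL]$, for every solution with $\mu=K$, $s=1$ and $[\psi]>0$.

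Apply this at both times to the joint solution of (11) with $\mu=K$ and $\psi(0,0)=(1,0)$. It has $[\psi]=1$ everywhere. Hence $\psi_1\ne0$ and $|\partial_t\arg\psi_1|\le|A|+|B|$. By periodicity, the right-hand side is bounded uniformly in $x$ between the two times.

The two increments of $\arg\psi_1$ thus differ by an amount bounded independently of $N$. So $2\pi|n|N$ is bounded as $N\to\infty$, and (A.3) follows.

**Evaluation of the exponent.** Put $\sigma=1$, so that $\mu^2=2iK^2$. For periodic $z=\psi_2/\psi_1$, the Riccati equation is equivalent to

$$z=sG\big(-\mu\bar p-2i\kappa vz+\mu pz^2\big). \tag{A.4}$$

By (A.1), $\|G(pf)\|_\infty+\|G(vf)\|_\infty\le CK^{-1}\|f\|_\infty$. Also $\|\mu G\bar p\|_\infty\le C\delta$. The right-hand side of (A.4) is therefore a contraction on a ball $\|z\|_\infty\le C\delta<1$, and its fixed point is continuous in $s$. It gives the Floquet solution with $[\psi]>0$, and continuity in $s$ identifies the branch:

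$$\ell_K(q)=-i\mu^2L+\int_0^L(i\kappa v-\mu pz)\,dx\qquad(s=1). \tag{A.5}$$

Let $p_0$ and $v_0$ now denote the means of $p$ and $v$. For $w=0$ the fixed point is a constant $z_0=O(K^{-1})$. The difference $\zeta=z-z_0$ satisfies $\|\zeta\|_\infty\le C\delta$ and

$$\zeta_x+4K^2\zeta=-\mu\bar w+R,\qquad R=R_1+R_2+R_3, \tag{A.6}$$

where

$$\begin{aligned}R_1&=\mu z_0^2w-2i\kappa z_0\operatorname{Im}w+(2\mu p_0z_0-2i\kappa v_0)\zeta,\\ R_2&=\mu p_0\zeta^2,\\ R_3&=(2\mu z_0w-2i\kappa\operatorname{Im}w+\mu w\zeta)\zeta .\end{aligned}$$

Since $K\delta\ge1$,

$$\|R_1+R_2\|_2\le CK^{-1}+CK\delta\|\zeta\|_2,\qquad \|R_3\|_1\le CK\delta\|\zeta\|_2 .$$

By (A.1), $\|GR\|_2\le CK^{-3}+C\delta\|\zeta\|_2$ and $\|\mu G\bar w\|_2\le CK^{-1}$. It follows that

$$\|\zeta\|_2\le CK^{-1},\qquad \|\zeta+\mu G\bar w\|_2\le C\delta K^{-1}.$$

Integrating (A.6) and using $\int w=0$ gives $(4K^2+O(1))\int\zeta=\int(R_2+R_3)=O(\delta)$. Therefore

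$$\mu\int pz\,dx=\mu p_0z_0L-\mu^2\int w\,G\bar w\,dx+O(\delta).$$

Inserting this in (A.5), we obtain

$$2\operatorname{Im}\ell_K(q)=\Gamma+\|w\|_2^2-\sum_\xi\frac{\xi^2}{16K^4+\xi^2}|\hat w(\xi)|^2+O(\delta), \tag{A.7}$$

where $\Gamma$ depends only on $K$, $L$, $\beta$ and $q_0$.

**Choice of the scale.** Initially $\|w\|_\infty\le C$. Hence every $K\ge K_0=C/\delta$ is admissible for $q(0)$.

At time $t$ we use only the $L^2$ bound. Put $\Omega(r)=\min(r,1/r)^{1/2}$. The function $(1+r)^{-2}/\Omega(r)$ is decreasing and integrable on $r>0$, so its Riemann sums over nonzero frequencies are bounded by its integral. As $\hat w(0)=0$, the Cauchy–Schwarz inequality gives

$$K^2\|Gw\|_\infty^2\le\frac{CK^2}{L}\Big(\sum_{\xi\ne0}\frac{|\hat w(\xi)|}{K^2+|\xi|}\Big)^2\le C\sum_{\xi\ne0}\Omega\Big(\frac{|\xi|}{K^2}\Big)|\hat w(\xi)|^2 .$$

The sum of the right-hand side over $K=2^jK_0$, $j\ge0$, is at most $C\|w\|_2^2$. Some $K$ between $K_0$ and $K_1=2^{C/\delta^2}K_0$ is therefore admissible for $q(t)$ as well.

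For this $K$, combine (A.3) and (A.7) with the conservation of $q_0$ and $\|w\|_2$:

$$\sum_\xi\frac{\xi^2}{16K^4+\xi^2}|\hat w(\xi,t)|^2\le\frac{\|w_x(0)\|_2^2}{16K^4}+C\delta\le C\delta .$$

The weight on the left is at least $\frac12$ for $|\xi|\ge4K_1^2$. Taking $\delta$ small in terms of $\varepsilon$ proves (19) with $\Xi=4K_1^2$, which is independent of $t$ and $L$.
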